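\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\dual}[1]{\overline{#1}}
\newcommand{\sub}[2]{[#1\backslash #2]}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Dp}{\mathrm{Dp}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\LK}{\ensuremath{\mathbf{LK}}}
\newcommand{\eps}{\varepsilon}

\title{Expansion Trees with Cut Are Not Strongly Normalizing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Expansion trees represent a classical first-order proof by the instances it
chooses for its quantifiers. Hetzl and Weller extended them by cuts, proved
the resulting cut-reduction weakly normalizing, and conjectured that it is
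strongly normalizing.

We refute this conjecture. Three $\Sigma_1$-cuts admit an infinite reduction
sequence, while two never do. Moreover, the failure cannot be repaired by
deleting redundant parts of proofs: we give a sequent calculus proof whose
expansion proof has an infinite reduction under every form of pruning. The same
proof has normal forms of unbounded size. On the positive side, every order of
reduction terminates as long as no step duplicates a cut of the same or a
higher rank.
\end{abstract}

\section{Introduction}

By Herbrand's theorem, the first-order content of a cut-free classical proof
lies in the terms with which it instantiates quantifiers. Miller's expansion
trees~\cite{Miller} keep these terms and discard the rest. Once cuts are
added to such a representation, cut-elimination becomes a process of copying and
substitution, without any permutation of inferences. One would like to know
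whether this process terminates in whatever order the cuts are treated.

Several calculi of this kind have been studied. For proof forests,
Heijltjes~\cite{Heijltjes} found an infinite reduction which is caused by a
\emph{bridge}, a dependency between the two sides of a cut. He obtained weak
normalization by adding a pruning operation, and conjectured strong
normalization of the modified system. McKinley~\cite{McKinley} proved weak
normalization for Herbrand nets and made a similar conjecture for their minimal
reduction. Hetzl and Weller~\cite{HW} added cuts directly to expansion trees and
proved weak normalization by methods of the $\eps$-calculus~\cite{HB}.
They observed that Heijltjes' example terminates under their rules, which
merge identical parts of a proof, and conjectured that these rules are strongly
normalizing~\cite[Section~5.5]{HW}. The later version with
Aschieri~\cite{AHW} proves weak normalization for a reformulation without
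merges. To our knowledge the conjecture has remained open.

In this paper we show that it is false. There is a counterexample with three
$\Sigma_1$-cuts, and this number is optimal (Theorem~\ref{thm:three}). That example contains a bridge
and its cuts are logically superfluous, so one may suspect that some pruning
would restore termination. Our main result, Theorem~\ref{thm:main}, excludes
this. It gives an infinite reduction which starts from a sequent calculus
proof, never contains a bridge, and infinitely often reduces a cut without which
the proof would be invalid. Hence no pruning, however it is computed, makes the
rules strongly normalizing (Corollary~\ref{cor:pruning}). It also follows that
there is in general no expansion proof containing all normal forms of a given
proof (Corollary~\ref{cor:nf}), as was hoped for in~\cite[Section~5.6]{HW}.

What does restore termination is a restriction on duplication. We extend the
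weak normalization theorem from one strategy to all reductions in which a cut
duplicates only cuts of lower rank (Theorem~\ref{thm:tame}). The counterexamples
show that ``lower'' cannot be relaxed to ``lower or equal''.

\section{Expansion Trees}

We recall the definitions of~\cite{HW}. Formulas are in negation normal form,
and $\dual{A}$ is the dual of $A$. Substitutions are written on the right and
composed from left to right.

\begin{definition}
\emph{Expansion trees} $E$, with their shallow formula $\Sh(E)$ and deep formula
$\Dp(E)$, are defined as follows.
\begin{enumerate}
\item A literal is an expansion tree and is its own shallow and deep formula.
\item $E_1\land E_2$ and $E_1\lor E_2$ are expansion trees, and $\Sh$ and $\Dp$
commute with the connective.
\item If $t_1,\ldots,t_n$ are distinct terms and $\Sh(E_i)=A\sub{x}{t_i}$, then
$\exists x\,A+^{t_1}E_1\cdots+^{t_n}E_n$ is an expansion tree with shallow
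formula $\exists x\,A$ and deep formula $\bigvee_i\Dp(E_i)$.
\item If $\Sh(E)=A\sub{x}{\alpha}$, then $\forall x\,A+^{\alpha}E$ is an
expansion tree with shallow formula $\forall x\,A$ and deep formula $\Dp(E)$.
\end{enumerate}
The $+^{t_i}$ are \emph{$\exists$-expansions}, and $+^\alpha$ is the
\emph{$\forall$-expansion} $q(\alpha)$ of the \emph{eigenvariable} $\alpha$. An
expansion \emph{dominates} the expansions in the tree that follows it. A
\emph{cut} is a pair $\{E_1,E_2\}$ of trees with dual shallow formulas. Its
\emph{cut-formula} is the one of these two that is an atom, a disjunction or
existential. Its deep formula is $\Dp(E_1)\land\Dp(E_2)$.
\end{definition}

\begin{definition}
Let $\calP$ consist of cuts with distinct cut-formulas and of trees with distinct
closed shallow formulas, which form the \emph{end-sequent}. Suppose that distinct
$\forall$-expansions have distinct eigenvariables. The \emph{dependency relation}
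$<$ is the least transitive relation on the expansions and cuts of $\calP$ such
that
\begin{enumerate}
\item $q(\alpha)$ is below every $\exists$-expansion whose term contains $\alpha$
and below every cut whose cut-formula contains $\alpha$,
\item an expansion is below those it dominates, and a cut is below its expansions.
\end{enumerate}
$\calP$ is an \emph{expansion proof} if $<$ is acyclic and the disjunction
$\Dp(\calP)$ of the deep formulas of its cuts and trees is a tautology.
\end{definition}

A variable that is not an eigenvariable is called \emph{free}. A term or formula
\emph{depends on} an eigenvariable $\alpha$ if it contains $\alpha$ or some $\beta$ with
$q(\alpha)<q(\beta)$. A cut depends on $\alpha$ if its cut-formula does. A cut
has a \emph{bridge} if an expansion on one of its sides is below an expansion on
the other. It is \emph{indispensable} if removing its disjunct from
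$\Dp(\calP)$ leaves a formula that is not a tautology. A \emph{$\Sigma_1$-cut}
has a cut-formula $\exists x\,A$ with $A$ quantifier-free.

For a proof $\pi$ in the one-sided sequent calculus \LK, the expansion proof
$\Exp(\pi)$ collects the quantifier instances used in $\pi$,
see~\cite[Section~4.1]{HW}. An existential formula introduced by weakening
contributes no expansions.

\section{Basic Operations on Expansion Proofs}

\subsection{Merge}

The \emph{merge} $\cup$ of~\cite[Section~3]{HW} fuses trees with the same shallow
formula and cuts with the same cut-formula. To fuse two existential nodes, one
takes the union of their expansions and fuses the subtrees under equal terms. To
fuse two universal nodes, one identifies their eigenvariables throughout the
proof. This may make further terms or cut-formulas equal, and the process is
repeated until nothing is left to fuse. The result is unique up to the names of
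eigenvariables.

It helps to read eigenvariables as Skolem terms or $\eps$-terms, as is done
in~\cite{AHW,Hetzl}. The \emph{address} of an eigenvariable consists of the
end-formula, or the cut-formula and side, to which it belongs, the position of its
quantifier in that formula, and the terms of the expansions that dominate it.
Two facts are immediate from the definitions.
\begin{itemize}
\item[(A1)] In an expansion proof, distinct eigenvariables have distinct
addresses. The merge identifies two eigenvariables exactly when their addresses
become equal.
\item[(A2)] $q(\alpha)<q(\beta)$ holds iff there are eigenvariables
$\alpha=\alpha_0,\ldots,\alpha_k=\beta$, $k\geq1$, each of which occurs in the
address of the next.
\end{itemize}

\subsection{Pruning}

\begin{definition}
For expansion proofs $\calP',\calP$ we write $\calP'\sqsubseteq\calP$, and call
$\calP'$ a \emph{pruning} of $\calP$, if $\calP'$ arises by deleting some cuts
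and $\exists$-expansions of $\calP$ together with everything above them in $<$.
\end{definition}

Equivalently, the cuts and expansions of $\calP'$ are among those of $\calP$, and
every eigenvariable of $\calP$ that occurs in $\calP'$ is an eigenvariable of
$\calP'$. Apart from $\Dp(\calP')$ being a tautology, there is no restriction on
what is deleted.

\section{Cut-Elimination}

\subsection{Cut-Reduction Steps}

The two \emph{propositional steps} are
\[
\{E_1\lor E_2,F_1\land F_2\},\calP\ \mapsto\ \{E_1,F_1\}\cup\{E_2,F_2\}\cup\calP
\qquad\text{and}\qquad
\{A,\dual{A}\},\calP\ \mapsto\ \calP
\]
for an atom $A$. The \emph{quantifier step} is
\begin{multline*}
\{\exists x\,A+^{t_1}E_1\cdots+^{t_n}E_n,\ \forall x\,\dual{A}+^\alpha E\},\calP\\
\mapsto\quad \calP\cup\bigcup_{i=1}^n\{E_i,E\eta_i\sub{\alpha}{t_i}\}
\cup\bigcup_{i=1}^n\calP\eta_i\sub{\alpha}{t_i},
\end{multline*}
where $\eta_i$ renames the eigenvariables of $\calP$ and $E$ to fresh variables.
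The unsubstituted $\calP$ is kept, and $\alpha$ is free in it. For $n=0$ the cut
is just dropped.

\begin{remark}
In~\cite{HW} the $n$ new cuts appear as a single cut on their disjunction, which
propositional steps then split. We always split it at once, so each of our steps is a
nonempty sequence of steps of~\cite{HW}. The reason is that the unsplit cut
violates acyclicity if, say, $t_2$ contains an eigenvariable of $E_1$. This cannot
happen for $\Sigma_1$-cuts, and Theorem~\ref{thm:three} holds for either
formulation.
\end{remark}

The following lemma is essentially in~\cite{HW}. The Appendix contains a proof
for the present formulation.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Each step transforms an expansion proof into an expansion proof of the same
end-sequent.
\item In a quantifier step, a cut of $\calP$ that does not depend on $\alpha$ is
fused with all its copies.
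\end{enumerate}
\end{lemma}

For our examples we need the result of the merge explicitly. Suppose that $E$
contains no $\forall$-expansion. Define substitutions $\sigma_1,\ldots,\sigma_n$
by recursion along $<$. Put $\alpha\sigma_i=t_i$. If $\beta$ is an eigenvariable
of $\calP$ with address $N$, let $\beta\sigma_i$ be the eigenvariable of $\calP$
with address $N\sigma_i$ if there is one, and otherwise a fresh variable determined
by $N\sigma_i$. All other variables are fixed.

\begin{lemma}\label{lem:explicit}
Suppose in addition that the formulas $A\sub{x}{t_i}$ are quantifier-free, or that
the new cut-formulas differ from each other and from those of
$\calP,\calP\sigma_1,\ldots,\calP\sigma_n$. Then the reduct consists of the cuts
$\{E_i,E\sigma_i\}$ and of $\calP\cup\calP\sigma_1\cup\cdots\cup\calP\sigma_n$,
where the merge identifies no further variables.
\end{lemma}
\begin{proof}
By (A1) and induction along $<$, the merge makes the identifications
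$\beta\eta_i=\beta\sigma_i$. After these, distinct eigenvariables have distinct
addresses. For those of the $E_i$ this is ensured by the additional hypothesis.
\end{proof}

A quantifier-free cut can be removed by propositional steps without changing
anything else. In the examples we do so after each quantifier step.

\subsection{Terminating Strategies}

The \emph{rank} of a cut is the nesting depth of quantifiers in its cut-formula.
Call a step \emph{tame} if it is propositional, or if it is a quantifier step and
every cut that depends on $\alpha$ has lower rank than the reduced cut. The next
argument is a variation on the weak normalization proofs of~\cite{HW,AHW}. It does
not require the reduced cut to have maximal rank.

\begin{theorem}\label{thm:tame}
Every sequence of tame steps is finite, and every expansion proof that contains a
cut admits a tame step. Hence every maximal sequence of tame steps ends in a
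cut-free proof.
\end{theorem}
\begin{proof}
Assign to each cut the pair of its rank and the number of connectives in its
cut-formula, and order these pairs lexicographically. A propositional step replaces
a cut by at most two smaller ones. By Lemma~\ref{lem:basic}(2), a tame quantifier
step replaces a cut by finitely many cuts of lower rank, namely the new cuts and the
copies of cuts that depend on $\alpha$. So the multiset of pairs decreases in the
multiset ordering, which is well-founded~\cite{DM}.

If no propositional step applies, take a cut $C$ that is $<$-maximal among those of
maximal rank. A cut that depends on its outermost eigenvariable is above $C$, and
therefore has lower rank.
\end{proof}

\subsection{Strong Normalization}

\begin{theorem}\label{thm:three}
There is an expansion proof with three cuts, all of them $\Sigma_1$-cuts, that has
an infinite reduction sequence. There is no such proof with fewer cuts.
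\end{theorem}
\begin{proof}
We consider proofs in which every cut has the form
\[
C_p=\{\exists x\,R(p,x)+^{w_1}R(p,w_1)\cdots+^{w_n}R(p,w_n),\
\forall x\,\dual{R}(p,x)+^{\xi}\dual{R}(p,\xi)\}
\]
for some term $p$. We call the $w_i$ the witnesses of $C_p$. Say that such a proof
has the \emph{pattern} $(p,q,u)$ if $p,q,u$ are distinct, each of them is a constant
or a free variable, and the proof contains the following three cuts.
\[
\begin{array}{c|c|c}
\text{cut}&\text{eigenvariable}&\text{some of its witnesses}\\\hline
C_p&\alpha&\gamma,\ u\\
C_\alpha&\gamma&\lambda\\
C_q&\lambda&\gamma
\end{array}
\]
Take three constants for $p,q,u$, exactly these cuts and witnesses, and the
end-sequent $Q,\dual{Q}$ for a nullary atom $Q$. This is an expansion proof: the
$\exists$-expansions are $<$-maximal, and the only dependency between eigenvariables
is $q(\alpha)<q(\gamma)$. It now suffices to show that every proof with a pattern
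reduces, in at least one step, to another one.

First reduce $C_p$ and apply Lemma~\ref{lem:explicit}. The cut $C_\alpha$ is kept.
The witnesses $\gamma$ and $u$ produce copies $C_\gamma$ and $C_u$ of it, with
eigenvariables $\gamma'$ and $\gamma''$, say. The substitutions fix $q$ and hence
$\lambda$. So $\lambda$ is a witness of each of $C_\alpha,C_\gamma,C_u$, and $C_q$
has the witnesses $\gamma'$ and $\gamma''$.

Next reduce $C_q$, which is none of $C_\alpha,C_\gamma,C_u$. The substitutions fix
$u$ and the now free variable $\alpha$, and hence $\gamma$. So these three cuts are
fused with their copies, and each of them has the witnesses
$\lambda,\gamma',\gamma''$. In particular we have
\[
\begin{array}{c|c|c}
C_\alpha&\gamma&\gamma',\ \lambda\\
C_\gamma&\gamma'&\gamma''\\
C_u&\gamma''&\gamma'
\end{array}
\]
where $\alpha$ and $\lambda$ are free and $\alpha,u,\lambda$ are distinct. This is
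the pattern $(\alpha,u,\lambda)$.

The statement on fewer cuts is proved in the Appendix.
\end{proof}

All quantified cuts in this sequence have rank $1$. So Theorem~\ref{thm:tame} fails
as soon as a cut may duplicate cuts of its own rank.

\section{Non-Termination under Pruning}

We now construct an infinite reduction in which the cuts are needed. It proceeds in
rounds. Each round eliminates three cuts and turns another group of three cuts into
two such groups. The three eliminations are arranged so that both groups are needed
afterwards.

\subsection{Cuts on the Drinker's Formula}

Let $R,Z$ be unary predicates, let $a,k_1,k_2,k_3$ be unary function symbols, and let
$h$ and $g$ have arities $3$ and $12$. We use a variant of the drinker's formula, a
standard example in this area (see~\cite{McKinley}):
\[
M(p,x,y)=R(x)\lor\bigl((\dual{Z}(a(p))\lor Z(x))\land\dual{R}(y)\bigr),
\qquad D(p)=\exists x\forall y\,M(p,x,y).
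\]
Think of $a(p)$ as a default value, and of $Z$ as the property of being a default
value. Then $D(p)$ provides an $x$ that satisfies $R$, or else a default value and
the information that nothing satisfies $R$.

We take distinct variables $\alpha(p),\beta(p),\gamma(p)$ for all terms $p$. For a
finite set $W$ of terms, $C(p,W)$ is the cut with the sides
\begin{align*}
D(p)&+^{a(p)}\bigl(\forall y\,M(p,a(p),y)+^{\beta(p)}M(p,a(p),\beta(p))\bigr)\\
&+^{\beta(p)}\bigl(\forall y\,M(p,\beta(p),y)+^{\gamma(p)}M(p,\beta(p),\gamma(p))\bigr),\\
\dual{D(p)}&+^{\alpha(p)}\bigl(\exists y\,\dual{M}(p,\alpha(p),y)
\ +^{w}\dual{M}(p,\alpha(p),w)\ \ (w\in W)\bigr).
\end{align*}
The first side is the usual proof of $D(p)$. Its deep formula is a tautology, as one
sees by cases on $R(\beta(p))$. We call $p$ the \emph{parameter} and the elements of
$W$ the \emph{witnesses} of the cut. We refer to the cut by its eigenvariable
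$\alpha(p)$.

We use the following conventions on terms. The \emph{subterms} of a variable
$\alpha(p)$, $\beta(p)$ or $\gamma(p)$ include those of $p$, and $\sub{x}{v}$
replaces $x$ inside these indices too. Thus $\sub{x}{v}$ is an ordinary substitution
that also renames some variables. The \emph{variables of} a term are those that occur
outside indices, and a term is \emph{ground} if it has none. A term that begins with
one of $a,g,h,\alpha,\beta,\gamma$ is \emph{owned} by its first argument.

\begin{definition}
Let $\calP$ be an expansion proof consisting of cuts $C(p,W)$ and one tree for a
sentence $\exists\bar z\,H$ with $H$ quantifier-free. Let $\Delta$ be a set of ground
terms, none of which is a parameter of $\calP$. A term is \emph{clean} if each of its
owned subterms is a cut $\alpha(q)$ of $\calP$ or has its owner in $\Delta$. The pair
$(\calP,\Delta)$ is a \emph{stage} if
\begin{enumerate}
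\item every witness of a cut $\alpha(p)$ has the form $g(p,\ldots)$ or $h(p,\ldots)$,
\item the parameters, the arguments of witnesses, the expansion terms of the tree and
the elements of $\Delta$ are clean.
\end{enumerate}
\end{definition}

The set $\Delta$ will record the parameters of the cuts eliminated so far.

\begin{lemma}\label{lem:elim}
Let $(\calP,\Delta)$ be a stage, let $x=\alpha(p)$ be a cut $C(p,W)$ of it with $p$
ground, and let $\calP^-$ be the rest of $\calP$. Define the set of \emph{values} of
$x$ as
\[
V=\{\alpha(p),\beta(p),a(p)\}\cup\{w\sub{x}{a(p)}\mid w\in W\}.
\]
\begin{enumerate}
\item $\calP$ reduces to $\calP'=\bigcup_{v\in V}\calP^-\sub{x}{v}$, where the merge
identifies no variables. The first step reduces $x$, and no proof on the way has a
bridge.
\item $(\calP',\Delta\cup\{p\})$ is a stage. If $u$ is clean and $v\in V$, then
$u\sub{x}{v}$ is clean in the new stage.
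\item If $u,u'$ are clean, $v,v'\in V$ and $u\sub{x}{v}=u'\sub{x}{v'}$, then $u=u'$.
If moreover $x$ occurs in $u$, then $v=v'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every value is owned by $p$. The only subterm owned by $p$ that a clean term can have
is $x$. Hence no element of $\Delta\cup\{p\}$, being ground and clean, has a subterm
owned by $p$. For any term $q$ and $v\in V$, the term $q\sub{x}{v}$ is $q$ or has the
subterm $v$. Therefore
\begin{equation}\label{eq:fresh}
q\sub{x}{v}\in\Delta\cup\{p\}\quad\text{implies}\quad q\sub{x}{v}=q.
\end{equation}

(1) The addresses of $\alpha(q),\beta(q),\gamma(q)$ are determined by the parameter $q$.
The free variables of $\calP$ have their owners in $\Delta$. By~\eqref{eq:fresh} we can
therefore take the substitutions of Lemma~\ref{lem:explicit} to be replacements in the
above sense. Reducing $x$ gives
\[
\calQ=\calP^-\cup\calP^-\sub{x}{a(p)}\cup\calP^-\sub{x}{\beta(p)}
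\]
and two auxiliary cuts. The first has the eigenvariable $\beta(p)$ and the
$\exists$-expansion terms $w\sub{x}{a(p)}$, $w\in W$. The second has the eigenvariable
$\gamma(p)$ and the terms $w\sub{x}{\beta(p)}$. As $\gamma(p)$ occurs nowhere else,
reducing the second cut just removes it. Reducing the first then adds the copies
$\calQ\sub{\beta(p)}{v}$ for $v=w\sub{x}{a(p)}$. Since $\beta(p)$ is not a subterm of
any term in $\calP^-$, the result is $\calP'$.

Throughout, the first side of a cut $C(q,W')$ depends on nothing outside itself except
through $q$. Its eigenvariables $\beta(q),\gamma(q)$ occur nowhere outside that side.
So such a cut has no bridge. Neither have the auxiliary cuts, because $\beta(p)$ is not
a subterm of $w\sub{x}{a(p)}$ and $\gamma(p)$ is not a subterm of $w\sub{x}{\beta(p)}$.

(2) By~\eqref{eq:fresh}, no parameter of $\calP'$ lies in $\Delta\cup\{p\}$. The
substitution $\sub{x}{v}$ fixes owners in $\Delta$ and maps cuts other than $x$ to cuts
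of $\calP'$. So it maps clean terms to clean terms, provided that $v$ is clean in the
new stage. This is clear for the first three values. It follows for the others by
applying the case $v=a(p)$ to the arguments of $w$.

(3) By~\eqref{eq:fresh}, the outermost subterms of $u\sub{x}{v}$ owned by $p$ are
exactly those substituted for $x$. Replacing them by $x$ recovers $u$, independently
of $v$.
\end{proof}

We call the passage from $\calP$ to $\calP'$ the \emph{elimination} of $x$, and the
$\sub{x}{v}$, $v\in V$, \emph{its substitutions}. If $w$ is a witness of a cut
$y\neq x$ and $\sigma$ is one of these substitutions, then $y\sigma$ is a cut of
$\calP'$ with the witness $w\sigma$.

\subsection{Configurations}

\begin{definition}
A \emph{configuration} in a stage consists of eleven distinct cuts: two \emph{parents}
$e_0,e_1$ and three \emph{blocks} $K,B_0,B_1$, each an ordered triple. Parents and
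blocks have a \emph{colour} $\chi\in\{0,1\}$, with $\chi(B_j)=j$. The parents and the
first members of the blocks are called \emph{leads}, and a first member has the colour
of its block. Certain pairs $(x,w)$, where $x$ is one of the eleven cuts and $w$ is a
witness of $x$, are \emph{marked}. We require the following.
\begin{itemize}
\item[(C1)] The parameters of $e_0,e_1$ and of the members of $K$ are ground. The
parameter of each member of $B_j$ has exactly one variable, namely $e_j$.
\item[(C2)] Each of the six cuts $x$ that is not a lead has exactly one marked pair
$(x,w_x)$. The variables of $w_x$ are exactly the eleven cuts.
\item[(C3)] The marked pairs of a lead $x=\alpha(p)$ are the pairs $(x,h(p,d,m))$, where
$(d,m,l)$ ranges over the blocks whose colour differs from that of $x$.
\end{itemize}
\end{definition}

Each of the eleven cuts has a marked pair, and marked pairs contain no variables other
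than these eleven.

\paragraph{The initial proof.}
Let the parameters of $e_0,e_1$ and of the members of $K$ be five distinct constants.
Let those of $B_j$ be $k_1(e_j),k_2(e_j),k_3(e_j)$. Put $\chi(e_0)=\chi(e_1)=1$ and
$\chi(K)=0$. Let $\bar z$ list the eleven variables, and put $w_x=g(p,\bar z)$ if
$x=\alpha(p)$ is not a lead. Each cut gets just the witnesses required by (C2) and
(C3). Let
\[
H=\bigwedge\{M(p,\alpha(p),w)\mid(\alpha(p),w)\text{ is marked}\}.
\]
The proof $\calP_0$ consists of these eleven cuts and of the tree for
$\exists\bar z\,H$ with the single instance $H$.

We have $\calP_0=\Exp(\pi)$ for the following \LK-proof $\pi$. Going upwards from
$\exists\bar z\,H$, cut successively on the eleven formulas $D(p)$, beginning with the
parents. In each case prove the premise with $D(p)$ in the usual way. In the other
premise, introduce $\alpha(p)$ by a $\forall$-inference and continue. Finally
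instantiate all witnesses and $\bar z$. The resulting sequent contains $H$ and the
duals of all its conjuncts, so it is provable propositionally. Thus
$(\calP_0,\emptyset)$ is a stage with a configuration.

\paragraph{Rounds.}
Suppose that $\chi(e_j)\neq\chi(K)$. Write $e=e_j$ and $K=(d,m,l)$, and let
$p_e,p_m,p_l$ be the parameters of $e,m,l$. By (C3), $e$ has the marked witness
\[
t=h(p_e,d,m).
\]
A \emph{round on $j$} eliminates $e$, $m$ and $l$, in this order. Among the
substitutions of these eliminations are
\begin{align*}
\eps_0&=\sub{e}{a(p_e)}, & \eps_1&=\sub{e}{t},\\
\mu_0&=\sub{m}{a(p_m)}, & \mu_1&=\sub{m}{w_m\eps_1\mu_0},\\
\lambda_0&=\sub{l}{a(p_l)}, & \lambda_1&=\sub{l}{s},\quad\text{where }s=w_l\eps_0\mu_1\lambda_0.
\end{align*}
Indeed, $w_m\eps_1$ is a witness of $m$ after the first elimination, and
$w_l\eps_0\mu_1$ is a witness of $l$ after the second. Put
\[
\rho_0=\eps_0\mu_1\lambda_1,\qquad\rho_1=\eps_1\mu_0\lambda_1.
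\]

\begin{lemma}\label{lem:round}
After a round on $j$ there is a configuration with
\[
e_j'=d,\quad e_{1-j}'=e_{1-j},\quad K'=B_j\rho_0,\quad B_j'=B_j\rho_1,\quad
B_{1-j}'=B_{1-j},
\]
in which $\chi(e_j')=\chi(K)$, $\chi(e_{1-j}')=\chi(e_{1-j})$ and $\chi(K')=j$. Each of
its marked pairs is the image under $\rho_0$ or $\rho_1$ of an old marked pair. The
variables of $s$, and those of $w_m\rho_1$, are exactly the eleven new cuts.
\end{lemma}
\begin{proof}
By (C1), all substitutions of the round fix $d$, $e_{1-j}$ and $B_{1-j}$. A member
$\alpha(q)$ of $B_j$ is mapped by $\rho_0$ to $\alpha(q\sub{e}{a(p_e)})$, whose
parameter is ground. It is mapped by $\rho_1$ to $\alpha(q\sub{e}{h(p_e,d,a(p_m))})$,
whose parameter has $d$ as its only variable. This gives (C1). It also shows that the
two images differ, and images of distinct cuts differ by Lemma~\ref{lem:elim}(3). So we
have eleven distinct cuts.

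The variables of $w_m\eps_1\mu_0\lambda_0$ are $d$, $e_{1-j}$ and the members of
$B_{1-j}$ and $B_j'$. The term $s$ is obtained from $w_l$ by putting this term for $m$,
ground terms for $e$ and $l$, and $K'$ for $B_j$. So its variables are exactly the eleven
new cuts. If $x$ is not a lead, then $w_x$ contains $l$. Hence $w_x\rho_0$ and
$w_x\rho_1$ contain $s$, and they have no further variables. This gives the last claim.
It also gives (C2), if we mark the images under $\rho_1$ for $B_j'$ and those under
$\rho_0$ for the other two blocks.

For (C3), take a new lead and a new block of different colours. They are images of an
old lead and an old block of the same respective colours. These do not both come from
$B_j$, so one of them is fixed by both $\rho_0$ and $\rho_1$. Hence both are images under
the same $\rho_i$, and the required pair is the image under $\rho_i$ of an old marked
pair.
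\end{proof}

The colours $(\chi(e_0),\chi(e_1),\chi(K))$ permit the following cycle of rounds, where
each arrow is labelled by $j$:
\[
(1,1,0)\xrightarrow{0}(0,1,0)\xrightarrow{1}(0,0,1)\xrightarrow{1}(0,1,1)
\xrightarrow{0}(1,1,0).
\]
Repeating it gives an infinite reduction from $\calP_0$. Let $(\calP_n,\Delta_n)$ be the
stage at the beginning of round $n$, for $n=0,1,2,\ldots$

\subsection{Indispensable Cuts}

\begin{lemma}\label{lem:indisp}
For every $N$, each of the eleven cuts of the configuration in $\calP_N$ is
indispensable.
\end{lemma}
\begin{proof}
Fix such a cut $x^*$. We construct a set $T$ of terms, none of which begins with $a$.
We let $R(u)$ be true iff $u\in T$, and $Z(u)$ be true iff $u$ begins with $a$. Call a
pair $(u,w)$ \emph{bad} if $M(p,u,w)$ is false. This does not depend on $p$, and means
that
\[
u\notin T,\quad\text{and if $u$ begins with $a$, then $w\in T$.}
\]
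Let $\Theta_n$ be the set of compositions obtained by choosing one substitution from each
elimination of the rounds $n,\ldots,N-1$, in order. In particular $\Theta_N$ contains only
the identity. We will ensure the following for all $n\leq N$:
\begin{itemize}
\item[$(*_n)$] For every $\theta\in\Theta_n$ there is a marked pair $(x,w)$ of the $n$-th
configuration such that $(x\theta,w\theta)$ is bad.
\end{itemize}

We define $T=T_N\cup\cdots\cup T_0$ by downward recursion. The set $T_N$ consists of all
cuts $\alpha(q)$ of $\calP_N$ except $x^*$. For $n<N$, the elements of $T_n$ will be owned
by the three parameters in $\Delta_{n+1}\setminus\Delta_n$. The terms $x\theta$ and
$w\theta$ in $(*_n)$ have a common owner, and it is not in $\Delta_n$. Indeed, under each
substitution the owner either remains the parameter of a cut, or enters $\Delta$ at that
moment and, being ground, never changes again. So whether $(x\theta,w\theta)$ is bad
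depends only on $T_N,\ldots,T_n$.

Any marked pair of $x^*$ shows $(*_N)$. Now assume $(*_{n+1})$, and use the notation
introduced above for round $n$. Say that $\theta'\in\Theta_{n+1}$ has \emph{type $1$} if it
makes some new marked pair bad that is the $\rho_1$-image of an old marked pair. Otherwise it
has \emph{type $0$}, and by $(*_{n+1})$ and Lemma~\ref{lem:round} it makes such a
$\rho_0$-image bad. The type depends only on the restriction of $\theta'$ to the eleven new
cuts. By Lemma~\ref{lem:round}, it is therefore determined by the term $w_m\rho_1\theta'$.
Let $T_n$ consist of the following terms, for $\theta'\in\Theta_{n+1}$:
\begin{align*}
\text{(a)}\quad&t\mu_0\theta'=e\eps_1\mu_0\lambda_0\theta',\\
\text{(b)}\quad&s\theta'=l\lambda_1\theta',\\
\text{(c)}\quad&w_m\eps_1\mu_0\lambda_0\theta'=m\mu_1\lambda_0\theta',\\
\text{(d)}\quad&w_m\rho_1\theta'=m\mu_1\lambda_1\theta',\quad\text{only if $\theta'$ has type $0$.}
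\end{align*}
Their owners are $p_e$, $p_l$, $p_m$ and $p_m$ respectively.

To prove $(*_n)$, let $\theta=\eps\mu\lambda\theta'$, where $\eps,\mu,\lambda$ are arbitrary
substitutions of the three eliminations and $\theta'\in\Theta_{n+1}$. If one of
$e\theta,m\theta,l\theta$ neither begins with $a$ nor lies in $T$, then any marked pair of
that cut becomes bad. So assume otherwise. If $e\theta$ begins with $a$, then $\eps=\eps_0$,
and likewise for $m$ and $l$. If one of the three terms lies in $T$, its owner tells us which
of (a)--(d) it can be. We can then cancel substitutions from the right by
Lemma~\ref{lem:elim}(3), which applies because of Lemma~\ref{lem:elim}(2). This gives:
\begin{itemize}
\item If $e\theta\in T$, then $\eps=\eps_1$ and, since $m$ occurs in $t$, also $\mu=\mu_0$.
\item If $l\theta\in T$, then $\lambda=\lambda_1$.
\item If $m\theta\in T$, then $\mu=\mu_1$. Since $l$ occurs in $m\mu_1$, we also have
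$\lambda=\lambda_0$ if $m\theta$ is of the form (c).
\end{itemize}
Thus $\lambda\in\{\lambda_0,\lambda_1\}$, and $\eps\mu$ is one of $\eps_0\mu_0$,
$\eps_1\mu_0$, $\eps_0\mu_1$. Five cases remain.
\begin{enumerate}
\item $\eps\mu=\eps_0\mu_0$. Then $e\theta=a(p_e)$, and $t\theta=t\mu_0\theta'\in T$ by (a).
So $(e,t)$ becomes bad.
\item $\eps\mu\lambda=\eps_1\mu_0\lambda_0$. Then $m\theta=a(p_m)$, and $w_m\theta\in T$ by
(c). So $(m,w_m)$ becomes bad.
\item $\eps\mu\lambda=\eps_0\mu_1\lambda_0$. Then $l\theta=a(p_l)$, and
$w_l\theta=s\theta'\in T$ by (b). So $(l,w_l)$ becomes bad.
\item $\eps\mu\lambda=\rho_1$. If $\theta'$ has type $1$, an old marked pair becomes bad under
$\rho_1\theta'$ by definition. Otherwise $m\theta=a(p_m)$ and $w_m\theta\in T$ by (d), so
$(m,w_m)$ becomes bad.
\item $\eps\mu\lambda=\rho_0$. Then $m\theta=w_m\rho_1\theta'$ does not begin with $a$, so it
lies in $T$. As $\lambda\neq\lambda_0$, it is of the form (d). Since this term determines the
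type, $\theta'$ has type $0$. Hence an old marked pair becomes bad under $\rho_0\theta'$.
\end{enumerate}

This proves $(*_n)$ for all $n$. By Lemma~\ref{lem:elim}(1), the deep formula of the
end-sequent tree of $\calP_N$ is the disjunction of the formulas $H\theta$,
$\theta\in\Theta_0$. All of them are false by $(*_0)$. For a cut $\alpha(q)\neq x^*$ of
$\calP_N$ we have $\alpha(q)\in T$. So all $\dual{M}(q,\alpha(q),w)$ are false, and the deep
formula of that cut is false as well. Hence $x^*$ is indispensable.
\end{proof}

\begin{theorem}\label{thm:main}
There are an \LK-proof $\pi$ of an existential sentence and an infinite reduction sequence
starting from $\Exp(\pi)$ such that no proof in the sequence has a bridge and infinitely many
steps reduce an indispensable cut. One can take $\pi$ to have eleven cuts on prenex
$\exists\forall$-formulas, or a single cut on a prenex $\forall\exists\forall$-formula.
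\end{theorem}
\begin{proof}
Take the proof $\pi$ and the sequence constructed above. There are no bridges by
Lemma~\ref{lem:elim}(1). The first step of each round reduces an indispensable cut by
Lemma~\ref{lem:indisp}.

For the variant with a single cut, prove $\forall u\,D(u)$ once, in the usual way. In the other
premise of the cut, instantiate $\exists u\,\dual{D(u)}$ with the eleven parameters and
otherwise proceed as in $\pi$. This cut has no bridge. The eigenvariables of the proof of
$\forall u\,D(u)$ do not occur in the end-sequent tree. So reducing the cut leaves that tree
unchanged and produces the eleven cuts of $\calP_0$.
\end{proof}

\subsection{Pruning}

\begin{corollary}\label{cor:pruning}
Suppose that after each cut-reduction step the current proof is replaced by an arbitrary pruning
of it. However these prunings are chosen, there is an infinite reduction starting from $\calP_0$.
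\end{corollary}
\begin{proof}
Let $\calP_0=\calQ_0\mapsto\calQ_1\mapsto\cdots$ be the sequence constructed above, step by step.
We follow it with expansion proofs $\calQ_k'\sqsubseteq\calQ_k$, beginning with
$\calQ_0'=\calQ_0$. Let $C$ be the cut reduced in $\calQ_k$.

If $C$ has been deleted from $\calQ_k'$, we take no step and put $\calQ_{k+1}'=\calQ_k'$. Since
$\calQ_{k+1}$ retains everything in $\calQ_k$ except $C$, we have
$\calQ_{k+1}'\sqsubseteq\calQ_{k+1}$.

Otherwise we reduce what is left of $C$ in $\calQ_k'$. A propositional step is the same in both
proofs, since all propositional steps of the sequence act on quantifier-free cuts. For a
quantifier step, Lemma~\ref{lem:explicit} applies to both proofs. A variable of $\calQ_k'$ is an
eigenvariable there iff it is one in $\calQ_k$, with the same address. So we can choose the fresh
variables such that the substitutions for $\calQ_k'$ are restrictions of some of those for
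$\calQ_k$. Then every cut and expansion of the reduct is present in $\calQ_{k+1}$, and every
eigenvariable of $\calQ_{k+1}$ that occurs in the reduct comes with its $\forall$-expansion. Thus
the reduct is a pruning of $\calQ_{k+1}$. So is any pruning $\calQ_{k+1}'$ of the reduct.

Deleting cuts and $\exists$-expansions cannot turn a false deep formula into a true one. As
$\Dp(\calQ_k')$ is a tautology, an indispensable cut of $\calQ_k$ is still present in $\calQ_k'$.
Hence the second case occurs infinitely often.
\end{proof}

\subsection{Confluence}

Cut-elimination in \LK{} can produce non-elementarily many different Herbrand
disjunctions~\cite{BH}, although for some classes of proofs it produces only one~\cite{HS}.
Hetzl and Weller show that their reduction is not confluent. They suggest looking for a confluent
reduction whose normal form contains all other normal forms as sub-expansions. Such a normal form
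need not exist.

\begin{corollary}\label{cor:nf}
The normal forms of $\calP_0$ contain expansion terms of unbounded depth. In particular, up to
renaming of variables, there are infinitely many of them and no expansion proof contains them all.
\end{corollary}
\begin{proof}
Let $l_n$ be the third member of $K$ in the $n$-th configuration. The end-sequent tree of
$\calP_0$ has the expansion term $l_0$. In round $n$, the substitution $\rho_0$ replaces $l_n$ by
$s$, which properly contains $l_{n+1}$ by Lemma~\ref{lem:round}. So the tree in $\calP_n$ has an
expansion term that contains the variable $l_n$ at depth at least $n$. By
Theorem~\ref{thm:tame}, $\calP_n$ has a normal form. This normal form retains the term up to a
renaming of variables, because every step keeps the unsubstituted end-sequent tree.
\end{proof}

\section{Conclusion}

We have shown that the cut-reduction of~\cite{HW} is not strongly normalizing. Bridges and
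redundant instances are not the cause, since the failure persists for sequent calculus proofs
under every pruning. What is needed for an infinite reduction is that cuts keep duplicating
cuts of at least their own rank. If this is forbidden, the order of reduction is otherwise free.

Our theorems concern the rules of~\cite{HW}. The sequence of Theorem~\ref{thm:main} involves only
prenex formulas, has no bridges, and uses the merge only to fuse parts of a proof with their own
copies. We therefore expect it to carry over to the systems of~\cite{AHW,Heijltjes,McKinley}, but
we have not verified this.

\section{Appendix}

\subsection{Cut-Reduction Steps}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(2) We show by induction along $<$ that an eigenvariable $\beta$ which does not depend on $\alpha$
is identified with all its copies. Such a $\beta$ does not belong to $E$. If it belongs to some
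$E_j$, it is not renamed. If it belongs to $\calP$, the eigenvariables in its address do not
depend on $\alpha$. By the induction hypothesis the address of $\beta\eta_i$ then becomes that of
$\beta$, and (A1) applies. So every formula that does not depend on $\alpha$ becomes equal to its
copies. This proves (2). Applied to $A$, it shows that the two sides of each new cut become dual.

(1) The end-sequent is unchanged, and the renamings keep eigenvariables distinct. Merging
preserves the tautology condition: it applies a substitution, and the deep formula of a fused tree
or cut is implied by that of each constituent. It also preserves acyclicity. Indeed, define the
height of an eigenvariable as one more than the maximal height of the eigenvariables in its
address. By (A2), heights are well defined iff $<$ is acyclic, and identifying two variables with
the same address changes no height. So it suffices to check both conditions before merging. For
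the propositional steps they are immediate.

For a quantifier step, regard $A\sub{x}{t_i}$ as the formula of the $i$-th new cut. The expansions
and cuts of $\calP,E_1,\ldots,E_n$ and the new cuts have no dependencies beyond the old ones, with
the $i$-th new cut in the place of $+^{t_i}$. They do not depend on any copy. The $i$-th copies of
$\calP$ and $E$ have no dependencies among themselves beyond those of their originals, and they do
not depend on other copies. So there is no cycle.

Both $\Dp(\calP)\lor\bigvee_i\Dp(E_i)$ and $\Dp(\calP)\lor\Dp(E)$ are tautologies, and so are all
instances of the latter. A valuation that falsifies the deep formulas of $\calP$ and of all its
copies therefore satisfies some $\Dp(E_i)$ and every $\Dp(E\eta_i\sub{\alpha}{t_i})$. Hence it
satisfies the deep formula of one of the new cuts.
\end{proof}

\subsection{Two Cuts}

\begin{proof}[Proof of the second claim of Theorem~\ref{thm:three}]
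Consider a reduction of a proof with at most two cuts, all of them $\Sigma_1$-cuts. Every cut that
arises is a $\Sigma_1$-cut or quantifier-free, so Lemma~\ref{lem:explicit} applies to each
quantifier step. Propositional steps terminate and do not affect $\Sigma_1$-cuts. It therefore
suffices to show that there are only finitely many quantifier steps. We ignore quantifier-free
cuts from now on.

The claim is clear for one cut. For two, let the first step reduce $C$, and let $\gamma$ be the
eigenvariable of the other cut $D$. The cuts of the reduct are $D$ and the $D\sigma_i$. The
cut-formula and the expansion terms of each of them depend on no eigenvariable of a cut other than
$\gamma$ and its own. Consequently, reducing a cut other than $D$ removes it and leaves the
remaining cuts unchanged. This can happen only finitely often.

If $D$ is reduced, the terms substituted for $\gamma$ depend on no eigenvariable of a cut other
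than $\gamma$, which becomes free. Afterwards no cut-formula depends on the eigenvariable of a cut.
By Lemma~\ref{lem:basic}(2), each further quantifier step preserves this property and decreases the
number of cuts.
\end{proof}

\end{document}
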